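\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PoE}{\mathsf{PoE}}
\newcommand{\cvx}{\mathsf{convex}}
\newcommand{\I}{\mathcal I}
\newcommand{\Call}{\mathcal C_{\mathrm{all}}}

\title{A Short Proof of the Price of Explainability\\ in Information Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lin, Tang and Tucker-Foltz showed that, in linear information design with an $m$-dimensional state, partitions into $K\ge m+1$ convex sets secure a $1/(m+1)$ fraction of the best payoff available with $K$ signals, and that this fraction is tight. For $m=1$, interval partitions secure exactly one half. We give a short, self-contained proof. The guarantee follows by induction on $K$ from one application of the supporting hyperplane theorem per step. It needs no optimal scheme, no theory of extreme points, and no bi-pooling theorem. For tightness we give an explicit instance with a continuous prior. The same arguments settle the case $K\le m$, where the price of explainability is $1/K$.
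\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG11}, a designer commits to a rule that turns the state of the world into a signal for a decision-maker. The best rule may be random, or may give the same signal to states that are far apart. \citet{CLTT} ask how much the designer loses by using a rule that is easy to explain: cut the state space into convex cells and announce the cell. They call the fraction of the payoff that survives the \emph{price of explainability} (PoE). Their main theorem says that, when payoffs depend on the posterior mean of an $m$-dimensional state, the worst-case PoE is $1/(m+1)$.

Their proof rests on the structure theory of extreme mean-preserving contractions. The following example suggests a more direct route.

\begin{example}\label{ex:intro}
{\rm A student's score is uniform on $[0,1]$. A school issues three grades with posterior means $\frac15,\frac12,\frac45$ and probabilities $q,\,1-2q,\,q$. It can achieve $q=\frac13$ by reporting which of $[0,\frac25]$, $[\frac25,\frac35]$, $[\frac35,1]$ contains the score, and then overwriting the report by the middle grade with probability $\frac16$.

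Now vary $q$ and keep the three means fixed. The school's payoff is affine in $q$, so it does not decrease in at least one direction. If $q$ falls to $0$, the outer grades disappear. If $q$ rises, it must stop at $\frac25$, because no event of larger probability has mean $\frac15$. At that point the low grade is forced to occupy exactly $[0,\frac25]$, and the high grade $[\frac35,1]$. In either direction, the school ends at an interval partition.}
\end{example}

This is a general phenomenon. If we move a signaling scheme along a straight line until it can go no further, the obstruction that stops it cuts the state space into convex pieces.

\subsection{Our Contributions}

\textbf{Overview of Results.}
We reprove both halves of the theorem of \citet{CLTT}: the value $1/2$ for intervals (Theorem~\ref{thm:one}) and the value $1/(m+1)$ for convex cells (Theorem~\ref{thm:main}). They present their tight instance with a discrete prior and remark that a more complicated continuous version can be built. Ours has an absolutely continuous prior with full support, as the model requires. We also remove the assumption $K\ge m+1$: for every $K$, the worst-case PoE is $1/\min\{K,m+1\}$ (Theorem~\ref{thm:few}).

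\medskip\noindent
\textbf{Overview of Techniques.}
The original proof of the lower bound has three ingredients. The Krein--Milman theorem gives an optimal extreme point in a non-convex set of measures. The structure theorem of \citet{KMSW}, adapted to a bounded number of signals, leaves at most $m+1$ signals in each cell. A Lagrangian analysis of an infinite-dimensional linear program then turns the best signal of each cell into a halfspace.

We drop the first ingredient and replace the other two by a single lemma with a short proof. Record each signal by its probability and first moment. The feasible records form a compact convex set of finite dimension. Where a ray leaves this set, a supporting hyperplane splits the scheme into schemes with fewer signals on convex cells (Lemma~\ref{lem:split}). With more than $m+1$ signals, a linear dependence supplies a ray along which no payoff is lost. With at most $m+1$ signals, we follow the ray that enlarges the best one.

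For the upper bound, we put almost all of the prior near the vertices of a simplex and reward only means inside the simplex. A rewarded cell of non-negligible mass must then come close to every vertex. So it contains the center in its interior, and only one cell can do that.

\subsection{Additional Related Work}

\paragraph{The price of explainability.}
We take from \citet{CLTT} the plan of reaching $m+1$ signals per cell and keeping the best one, and the idea of a hard prior at the vertices of a simplex. \citet{BCC} determine the PoE for the uniform prior on $[0,1]$. They give a direct proof of the value $1/2$ for that prior when $K=2$. For $K\ge3$ they obtain $2/3$ by an induction that splits an extreme point at a tight prefix inequality, which is a one-dimensional relative of our induction.

\paragraph{Extreme mean-preserving contractions.}
The bi-pooling structure in one dimension is due to \citet{KMS} and \citet{ABSY}. \citet{KMSW} extend it to finitely supported extreme points in any dimension. Shifting probability along an affine dependence is the classical step in Carath\'eodory's theorem, and it also underlies their result. We use that step, but none of these theorems.

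\paragraph{Moment sets and power diagrams.}
Compactness of the set of moments of a partition of unity goes back to \citet{DWW}. The link between its supporting hyperplanes and polyhedral partitions (power diagrams) is also known; see \citet{BG12} for clusterings of finite sets. \citet{BGMN} and \citet{Whit} show that, when the signal probabilities are fixed and the means vary, the extreme points come from recursively nested power diagrams. Whitmeyer's proof recurses on supporting hyperplanes, and Lemma~\ref{lem:split} uses the same mechanism. Our contribution is to let the probabilities vary along rays that preserve the relevant means. The one lemma then performs the entire conversion, starting from an arbitrary scheme.

\section{Preliminaries}

\paragraph{The information design environment.}
An instance $\I=(F,u)$ consists of an absolutely continuous prior $F$ with full support on $[0,1]^m$ and an upper semicontinuous utility $u:[0,1]^m\to[0,1]$. Let $\Call$ be the class of all instances.

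A \emph{scheme} on a convex set $P\subseteq[0,1]^m$, with a finite signal set $S$, is a family $\pi=(\pi_i)_{i\in S}$ of nonnegative measurable functions that sum to $1$ almost everywhere on $P$. Here $\pi_i(\theta)$ is the probability of signal $i$ in state $\theta$. The \emph{profile} of $\pi$ is $z=(z_i)_{i\in S}$, where
\[
z_i=\int_P \pi_i(\theta)\,(1,\theta)\dd F(\theta)\ \in\ \R^{m+1}.
\]
Thus $z_i=p_i\,(1,\mu_i)$, where $p_i$ is the probability of signal $i$ and $\mu_i$ is its posterior mean. We write $Z(P,S)$ for the set of all profiles.

For $p\ge0$ and $\mu\in[0,1]^m$, put $V\big(p\,(1,\mu)\big)=p\,u(\mu)$. The designer's payoff is $\sum_i V(z_i)$. The lower bound will use only two properties of $V$:
\begin{equation}\label{eq:V}
V\ge0,\qquad V(sx)=sV(x)\quad\text{for } s\ge0 .
\end{equation}
Let $\OPT_\I(K)$ be the supremum of the payoff over schemes on $[0,1]^m$ with at most $K$ signals.

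\paragraph{Explainable policies.}
A \emph{convex partition} of $P$ is a finite family of convex sets, called \emph{cells}, with union $P$ and pairwise disjoint interiors. Cells may be empty. Boundaries of convex sets are null, so announcing the cell defines a scheme. Its payoff is $\sum_C V(z(C))$, where $z(C)=\int_C(1,\theta)\dd F(\theta)$. Let $\OPT^{\cvx}_\I(K)$ be the supremum of this payoff over convex partitions of $[0,1]^m$ with at most $K$ cells. For $m=1$ these are the interval partitions.

\begin{definition}[Price of explainability]
When $\OPT_\I(K)>0$, let
\[
\PoE(\I,K)=\OPT^{\cvx}_\I(K)\,/\,\OPT_\I(K).
\]
Let $\PoE(\Call,K)$ be the infimum of this ratio over all such instances.
\end{definition}

\paragraph{Two textbook facts.}
First, a closed bounded convex subset of a Hilbert space is weakly compact. Second, we use the supporting hyperplane theorem in the following form. Let $Z$ be a nonempty convex subset of a finite-dimensional affine space $E$, and suppose $y\in E$ is not in the interior of $Z$ relative to $E$. Then some nonconstant affine function $h$ on $E$ satisfies $h\le h(y)$ on $Z$.

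\section{Tight Price of Explainability}\label{sec:main}

We prove the following statements, which are Theorems 3.1 and 4.1 of \citet{CLTT}.

\begin{theorem}[Intervals]\label{thm:one}
Let $m=1$. Then $\PoE(\I,K)\ge1/2$ for every instance $\I$ and every $K\ge2$. For each $\varepsilon>0$, there is one instance with $\PoE(\I,K)\le1/2+\varepsilon$ for all $K\ge2$.
\end{theorem}

\begin{theorem}[Convex cells]\label{thm:main}
Let $m\ge1$.
\begin{itemize}
\item \textbf{Lower bound:} $\PoE(\I,K)\ge\frac1{m+1}$ for every instance $\I$ and every $K$.
\item \textbf{Upper bound:} for each $\varepsilon>0$, there is one instance with $\PoE(\I,K)\le\frac1{m+1}+\varepsilon$ for all $K\ge m+1$.
\end{itemize}
Hence $\PoE(\Call,K)=\frac1{m+1}$ for all $K\ge m+1$.
\end{theorem}

Theorem~\ref{thm:one} is the case $m=1$ of Theorem~\ref{thm:main}, whose two parts we prove in turn.

\subsection{Proof of Theorem~\ref{thm:main}: Lower Bound Part}

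\paragraph{Splitting a scheme.}
We first show that, in any direction that preserves the total mass and moment, a profile can be moved until it splits.

\begin{lemma}\label{lem:split}
Let $z\in Z(P,S)$ with $|S|\ge2$, and let $d\in(\R^{m+1})^S$ be nonzero with $\sum_i d_i=0$. Then there are $t\ge0$, a partition of $S$ into $r\ge2$ nonempty groups $S_1,\dots,S_r$, and a convex partition $P_1,\dots,P_r$ of $P$ such that
\[
(z_i+td_i)_{i\in S_a}\in Z(P_a,S_a)\qquad\text{for } a=1,\dots,r.
\]
\end{lemma}

\begin{proof}
The schemes form a closed bounded convex subset of $L^2(P,F)^S$, and the profile is a continuous linear function of the scheme. So $Z=Z(P,S)$ is convex and compact. Take the largest $t\ge0$ with $y=z+td\in Z$, and let $\sigma$ be a scheme with profile $y$.

Both $Z$ and the ray lie in the affine space $E=\{y':\sum_i y'_i=z(P)\}$, and $y$ is not interior to $Z$ in $E$. Hence $y$ maximizes over $Z$ some function $y'\mapsto\sum_i\langle w_i,y'_i\rangle$ that is nonconstant on $E$. In particular, the $w_i$ are not all equal. Put $\ell_i(\theta)=\langle w_i,(1,\theta)\rangle$. Then $\sigma$ maximizes
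\[
\int_P\sum_i\sigma_i(\theta)\,\ell_i(\theta)\dd F(\theta)
\]
among all schemes. This integral can be maximized state by state. So, in almost every state $\theta$, the scheme $\sigma$ sends only signals $i$ with $\ell_i(\theta)=\max_j\ell_j(\theta)$.

Group together the signals with equal $w_i$. This gives groups $S_1,\dots,S_r$ with $r\ge2$. Let $P_a$ be the set of states in $P$ at which the common function $\ell_i$ of group $S_a$ is maximal. The sets $P_a$ are convex and cover $P$. Any two of them meet only in the zero set of a nonzero affine function, which is null. Thus almost every state of $P$ lies in exactly one $P_a$ and receives signals only from $S_a$. Therefore $(\sigma_i)_{i\in S_a}$ is a scheme on $P_a$ with profile $(y_i)_{i\in S_a}$.
\end{proof}

\paragraph{Converting a scheme to a partition.}
It remains to choose the direction $d$.

\begin{proposition}\label{prop:convert}
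Let $z\in Z(P,S)$ with $|S|=K\ge1$. Then $P$ has a convex partition with at most $K$ cells and payoff at least $\frac{1}{\min\{K,m+1\}}\sum_iV(z_i)$.
\end{proposition}

\begin{proof}
We use induction on $K$. If $K=1$, take the single cell $P$. Let $K\ge2$. A signal of probability zero can be deleted, so assume that every $p_i$ is positive.

\textbf{Case 1: $K>m+1$.}
The vectors $z_i\in\R^{m+1}$ are linearly dependent, so $\sum_i\alpha_iz_i=0$ for some $\alpha\ne0$. Choose the sign of $\alpha$ so that $\sum_i\alpha_iV(z_i)\ge0$, and apply Lemma~\ref{lem:split} with $d_i=\alpha_iz_i$. The new vectors are $(1+t\alpha_i)z_i$. Their first coordinates are probabilities, so $1+t\alpha_i\ge0$. By \eqref{eq:V}, their total payoff is
\[
\sum_i(1+t\alpha_i)V(z_i)\ \ge\ \sum_iV(z_i).
\]
Each group $S_a$ has fewer than $K$ signals. By induction, each $P_a$ has a convex partition into at most $|S_a|$ cells that earns at least $\frac1{m+1}$ of the payoff of $S_a$. Together these form the required partition of $P$.

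\textbf{Case 2: $2\le K\le m+1$.}
Let signal $1$ have the largest $V(z_i)$, and merge all the other signals into one. Apply Lemma~\ref{lem:split} to this two-signal scheme with $d=(z_1,-z_1)$. Both groups are singletons, so we obtain two cells, one of which has $z(C)=(1+t)z_1$. By \eqref{eq:V}, the payoff of this partition is at least $V(z_1)\ge\frac1K\sum_iV(z_i)$.
\end{proof}

Taking $P=[0,1]^m$ and the supremum over schemes proves the lower bound.

\subsection{Proof of Theorem~\ref{thm:main}: Upper Bound Part}\label{sec:upper}

Write $n=m+1$. Let $x_0=0$, and let $x_1,\dots,x_m$ be the standard basis vectors. They span a simplex $\Delta$ with center $c=(\frac1n,\dots,\frac1n)$. Its barycentric coordinates are $\lambda_0(\theta)=1-\sum_{k=1}^m\theta_k$ and $\lambda_j(\theta)=\theta_j$ for $j\ge1$. All of them are at most $1$ on the cube.

Fix $0<\eta<1/n$, put $\delta=\eta^2$, and define the \emph{corners}
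\[
A_j=(1-\delta)x_j+\delta\Delta,\qquad j=0,\dots,m.
\]
On $A_j$ we have $\lambda_j\ge1-\delta$ and $\lambda_k\le\delta$ for $k\ne j$. In particular, the corners are disjoint.

\paragraph{The instance.}
Let $H$ be an absolutely continuous distribution with full support on the cube and mean $c$. For example, take independent coordinates with density $m(1-s)^{m-1}$. Define
\[
F_j=(1-\delta)\,\mathrm{Uniform}(A_j)+\delta H,\qquad
F=\frac1n\sum_{j=0}^mF_j,\qquad
G_j=(1-\eta)F_j+\eta F .
\]
The prior is $F$. The utility $u$ is the indicator of $\{\mu_0,\dots,\mu_m\}$, where $\mu_j$ is the mean of $G_j$. This instance belongs to $\Call$.

The $G_j$ average to $F$, so $\pi_j=\frac1n\,\mathrm dG_j/\mathrm dF$ is a scheme whose posteriors are the $G_j$. Hence $\OPT_\I(K)=1$ for all $K\ge n$.

The mean of $F_j$ is $c+(1-\delta)^2(x_j-c)$, and the mean of $F$ is $c$. So $\mu_i=\beta x_i+(1-\beta)c$, where $\beta=(1-\eta)(1-\delta)^2$. It follows that
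\begin{equation}\label{eq:targets}
\lambda_i(\mu_i)\ge\beta,\qquad \lambda_j(\mu_i)\ge\eta/n\qquad\text{for all } i,j.
\end{equation}
Also, $\lambda_j\le\delta$ on the corners other than $A_j$, and the mass outside all the corners is at most $\delta$. So every measurable $D\subseteq[0,1]^m$ satisfies
\begin{equation}\label{eq:moment}
\int_D\lambda_j\dd F\ \le\ F(D\cap A_j)+2\delta .
\end{equation}

\paragraph{Bounding the payoff of a partition.}
We need one geometric observation.

\begin{lemma}\label{lem:center}
A convex set $C$ that meets every corner has $c$ in its interior.
\end{lemma}

\begin{proof}
Otherwise, some nonconstant affine function $h$ has $h(c)=0$ and $h\le0$ on $C$. The values $h(x_0),\dots,h(x_m)$ sum to zero and are not all zero. So the largest of them, $M=h(x_j)$, is positive, and each is at least $-mM$. On $A_j$ we then have $h\ge(1-\delta)M-\delta mM=(1-n\delta)M>0$. Thus $C$ misses $A_j$, a contradiction.
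\end{proof}

Take a convex partition of the cube with any number of cells. Call a cell \emph{paying} if it has positive mass and its mean is one of the $\mu_i$. The payoff is the total mass of the paying cells.

Let $D_j$ be the union of the paying cells that miss $A_j$. By \eqref{eq:targets} and \eqref{eq:moment},
\[
\frac\eta n\,F(D_j)\ \le\ \int_{D_j}\lambda_j\dd F\ \le\ 2\delta,
\qquad\text{so}\qquad F(D_j)\le2n\eta .
\]
By Lemma~\ref{lem:center}, at most one cell $C$ meets every corner. If $C$ is paying, with mean $\mu_i$, then the same two inequalities give
\[
\beta F(C)\ \le\ \int_C\lambda_i\dd F\ \le\ F(A_i)+2\delta\ \le\ \frac1n+3\delta .
\]
The payoff is therefore at most
\[
\frac{1/n+3\eta^2}{(1-\eta)(1-\eta^2)^2}+2n^2\eta ,
\]
which tends to $\frac1n=\frac1{m+1}$ as $\eta\to0$. This proves Theorem~\ref{thm:main}. \qed

\section{Price of Explainability with Few Signals}\label{sec:few}

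Proposition~\ref{prop:convert} gives the better ratio $1/K$ when $K\le m$. This ratio is also tight, so the worst case is determined for every number of signals.

\begin{theorem}\label{thm:few}
For all $m\ge1$ and $K\ge1$, we have $\PoE(\Call,K)=1/\min\{K,m+1\}$.
\end{theorem}

The hard instance groups the corners into $K$ blocks of equal mass. The details are in Appendix~\ref{app:few}; Section~\ref{sec:main} does not depend on them.

\section{Conclusions}

The factor $m+1$ in the price of explainability is the largest number of linearly independent vectors $(1,\mu)$. Any larger family of signals can be split across convex cells at no loss. A family of at most $m+1$ signals can be replaced by a single cut that keeps its best member.

Since the conversion uses only \eqref{eq:V}, it holds for every nonnegative utility, with no continuity assumption, and for absolutely continuous priors without full support. We have not revisited the results of \citet{CLTT} on uniform priors, rectangular cells, or computation. It would be interesting to know whether a different choice of rays gives a similarly short proof of the $2/3$ bound of \citet{BCC}.

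\appendix
\section{Omitted Proofs in Section~\ref{sec:few}}\label{app:few}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
By Proposition~\ref{prop:convert} and Theorem~\ref{thm:main}, only the upper bound for $K\le m$ remains. Keep $\eta,\delta,\beta,A_j,F_j$ from Section~\ref{sec:upper}. Divide $\{0,\dots,m\}$ into nonempty blocks $J_1,\dots,J_K$, and redefine
\[
B_i=\frac1{|J_i|}\sum_{j\in J_i}F_j,\qquad
F=\frac1K\sum_{i=1}^KB_i,\qquad
G_i=(1-\eta)B_i+\eta F .
\]
Let $\mu_i$ be the mean of $G_i$, and let $u$ be the indicator of $\{\mu_1,\dots,\mu_K\}$. The $G_i$ average to $F$, so $\OPT_\I(K)=1$. Inequality \eqref{eq:moment} still holds, because $F$ is a mixture of the $F_j$.

Each $F_j$ has weight at least $1/n^2$ in $F$. Its mean lies in $\Delta$ and has $\lambda_j\ge(1-\delta)^2$. Hence
\[
\sum_{j\in J_i}\lambda_j(\mu_i)\ge\beta,\qquad
\lambda_j(\mu_i)\ge\beta\eta/n^2\qquad\text{for all } i,j .
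\]
As before, \eqref{eq:moment} shows that the paying cells that miss $A_j$ have total mass at most $2n^2\eta/\beta$. At most one cell $C$ meets every corner. If it is paying, with mean $\mu_i$, then summing \eqref{eq:moment} over $j\in J_i$ gives
\[
\beta F(C)\le\sum_{j\in J_i}\big(F(A_j)+2\delta\big)\le\frac1K+3n\delta .
\]
So every convex partition has payoff at most $(1/K+3n\eta^2+2n^3\eta)/\beta$, which tends to $1/K$ as $\eta\to0$.
\end{proof}

\end{document}
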